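\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\exit}{exit}
\DeclareMathOperator{\arc}{arc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Traversing Solution Graphs in Polynomial Space]{Polynomial Space Algorithm for Traversing Solution Graphs in Incremental Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{solution graph} of an enumeration problem is a directed graph on its solutions in which every solution can be reached from a known one, the root. Traversing such a graph (the \emph{supergraph method}) is one of the main sources of output-polynomial algorithms, but the traversal remembers the visited solutions and so needs exponential space. The known remedies use the structure of the problem to define an acyclic parent-child relation. This was done for minimal edge dominating sets in [Kant\'e et al. - WADS 2015], and for proximity search with prefix-closed orderings in [Brosse et al. - ICALP 2022].

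We prove that it is enough to be able to compute, in polynomial time, the out-neighbors of a solution and \emph{some} path from the root to a given solution. The paths to different solutions may be unrelated. The $s$ solutions can then be listed deterministically in polynomial space and time $s^{2+\eps}n^{\cO(1)}$, and also in polynomial space and incremental polynomial time. The theorem covers every proximity search algorithm whose proximity is computable in polynomial time. It gives polynomial space algorithms for the minimal keys of a relation schema, the prime implicates of a definite Horn formula, and the maximal $d$-degenerate induced subgraphs of a graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An enumeration algorithm is \emph{output-polynomial} if its running time is polynomial in the sizes of its input and output. The output is often exponentially larger than the input, so one also wants the memory to be polynomial in the input alone. For minimal transversals of hypergraphs, or equivalently minimal dominating sets of graphs \cite{KLMN14}, the question of time has recently been answered. There is no output-polynomial algorithm under the Exponential Time Hypothesis \cite{KKW26}, and under its strong version polynomial delay is impossible already in dimension four \cite{Mary26}. This paper is about the question of space: when a problem does have an output-polynomial algorithm, must the solutions be stored?

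The question arises above all with the \emph{supergraph method}. One defines moves that turn a solution into other solutions, proves that every solution can be reached from a first one, and searches the resulting directed graph while keeping a table of the visited nodes. Minimal keys \cite{LO78,BBCKM22}, minimal feedback vertex sets \cite{SS02} and minimal edge dominating sets \cite{GHKV15} were listed in this way, and \emph{proximity search} \cite{CU19,CGMUV22} has made the method systematic. In each case the table takes exponential space.

The usual way to dispose of the table is \emph{reverse search} \cite{AF96}, which needs an acyclic parent-child relation. Finding one can be much harder than finding the moves. For minimal edge dominating sets, Kant\'e, Limouzy, Mary, Nourine and Uno \cite{KLMNU15} had to combine two such relations, and they proposed to carry their idea of changing the traversal routes over to other enumeration algorithms. General relations are known for hereditary set systems \cite{LLR80,CKS08} and commutable set systems \cite{CGMV19} whose input-restricted problem is tractable. For proximity search, Conte et al.\ \cite{CGMUV22} need a commutable system with a \emph{prefix-closed} ordering of the elements of each solution. The closest result to ours is that of Brosse, Limouzy and Mary \cite{BLM22}, who need only the prefix-closed ordering. They compute a canonical path from the first solution to a solution $X$, take the predecessor of $X$ on this path as its parent, and deduce acyclicity from prefix-closedness. Some basic problems are not known to fit any of these frameworks. For minimal keys, the algorithm of Lucchesi and Osborn \cite{LO78} dates from 1978, and its later versions \cite{BBCKM22,EN25} still use exponential space in the worst case.

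We show that the ability to compute paths is enough by itself. Suppose that the moves from a solution, and a sequence of moves leading to a given solution, can be computed in polynomial time. Then, for every fixed $\eps>0$, the $s$ solutions of an instance of size $n$ can be listed in polynomial space and time $s^{2+\eps}n^{\cO(1)}$. They can also be listed in polynomial space and incremental polynomial time (Theorem~\ref{thm:main}). The solutions are arbitrary strings, and nothing is assumed about how the paths relate to each other. The hypothesis is mild, because the usual proof that a solution can be reached constructs a path to it. As far as we know, this gives the first output-polynomial algorithms with polynomial space for minimal keys and for maximal $d$-degenerate induced subgraphs with $d\geq 2$. The price of this generality is that, unlike the frameworks above, our method does not preserve polynomial delay.

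Our strategy is to start from the predecessor relation, which may have many cycles, and to repair it. Cycles are contracted as in Edmonds' branching algorithm \cite{Edm67}, and the contractions are computed locally with the growth path of Gabow et al.\ \cite{GGST86}. Contracted graphs are never stored. They are recomputed recursively, and each is smaller than the previous one by a large factor, as in the small space algorithms for undirected connectivity \cite{BR97,NSW92}. Those algorithms explore edges in both directions, whereas a solution may have exponentially many in-neighbors that we cannot list. We shrink the graph by looking in one direction only, using a one-sided form of the ruling sets of \cite{CV86,AGLP89}.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:strategy} reduces the enumeration to the computation of a \emph{link function}, which is constructed in Section~\ref{sec:links}. The main theorem is assembled in Section~\ref{sec:summary}. Section~\ref{sec:app} gives applications, and evidence that the hypothesis on paths cannot be dropped. Open questions are in Section~\ref{sec:conclusion}.

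\section{Preliminaries}\label{sec:prelim}

Let $g$ map a finite set to itself. The \emph{$g$-orbit} of $a$ is the sequence $a,g(a),g^2(a),\ldots$. It ends in a \emph{$g$-cycle}, where a fixed point counts as a cycle.

We fix an instance of an enumeration problem whose solutions have polynomial size. We encode the solutions as binary strings of a common length $n$, which is at least the size of the instance and polynomial in it. The set of solutions is $\cS\subseteq\{0,1\}^n$, it is ordered lexicographically, and $s:=|\cS|\geq1$. We never need to test whether a string is a solution.

All algorithms are deterministic, and their output is write-only and not counted in the space. \emph{Polynomial time} and \emph{polynomial space} refer to $n$. To \emph{list} a set is to output each of its elements exactly once. A listing algorithm runs in \emph{incremental polynomial time} if, at every moment, the elapsed time is polynomial in $n$ and in the number of outputs made so far. Such an algorithm is output-polynomial.

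A \emph{solution graph} is a directed graph $\cD$ on $\cS$ with a \emph{root} $r$, computable in polynomial time, from which every solution can be reached. We write $\Gamma(Y)$ for the set of out-neighbors of $Y$. The \emph{tail} of an arc $(U,W)$ is $U$ and its \emph{head} is $W$.

A \emph{routing algorithm} receives $X\in\cS$ and writes a directed walk $r=X_0,X_1,\ldots,X_p=X$ of $\cD$, which we call the \emph{route} of $X$. Our routing algorithms use polynomial space, so $\log p$ is polynomially bounded. After padding the strings we may assume that $p\leq 2^n$. The length of a route, or its $i$-th node, is obtained by running the routing algorithm with a counter. We study the following question.

\medskip
\noindent{\bf Question}: If out-neighbors and routes can be computed in polynomial time, can $\cS$ be listed in output-polynomial time and polynomial space?

\section{Reverse Search and Basic Strategy}\label{sec:strategy}

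The obvious candidate for the parent of $X$ is its predecessor on its own route. This fails already with three solutions, if the route of $X$ is $r,Y,X$ and the route of $Y$ is $r,X,Y$. In this example we will make $r$ the parent of both $X$ and $Y$, and discover both of them when we examine a single arc. The next definition allows this.

\begin{definition}[Link Function]
A \emph{link function} assigns to each $X\in\cS\setminus\{r\}$ an arc $\link(X)$ of $\cD$, whose tail is called the \emph{parent} $P(X)$ of $X$, so that iterating $P$ from any solution leads to $r$. The head of $\link(X)$ need not be $X$. A \emph{query} is the computation of $\link(X)$ for a solution $X\neq r$, or of the set $\link^{-1}(U,W)$ for an arc $(U,W)$.
\end{definition}

The children of $Y$ are the members of the sets $\link^{-1}(Y,W)$ with $W\in\Gamma(Y)$. Reverse search \cite{AF96} therefore takes the following form, where $nil$ is smaller than every solution.

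\begin{tabbing}
{\bf Algorithm} {\sf Traverse}\\
1. {\bf output} $r$; $(Y,X):=(r,nil)$\\
2. {\bf repeat}\\
3. \ \ \ find the smallest child $X'$ of $Y$ with $X'>X$\\
4. \ \ \ {\bf if} $X'$ exists {\bf then output} $X'$; $(Y,X):=(X',nil)$\\
5. \ \ \ {\bf else if} $Y\neq r$ {\bf then} $(Y,X):=(P(Y),Y)$ {\bf else stop}
\end{tabbing}

\begin{proposition}\label{prop:traverse}
{\sf Traverse} lists $\cS$. When it has made $k$ outputs, it has started at most $2k$ iterations. An iteration lists one set $\Gamma(Y)$ and makes one query for each listed out-neighbor, plus at most one other query. Apart from these subroutines it uses $\cO(n)$ bits.
\end{proposition}

\begin{proof}
The algorithm is a depth-first search of the tree defined by $P$. Each downward step makes an output, and at any moment there have been no more upward steps than downward steps. Line 3 scans the sets $\link^{-1}(Y,W)$ and keeps only the best candidate.
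\end{proof}

A query may be slow when few solutions have been output. We will prove that a slow query meets many distinct solutions, which can be output instead. Repetitions are then removed by running the algorithm again, a known device (see for instance \cite{BDHPR20}) that we use in the following form.

\begin{lemma}\label{lem:repeat}
Suppose that a halting polynomial space algorithm writes all the solutions, possibly with repetitions. Let $g\geq1$ be a non-decreasing function such that, at every moment, the elapsed time is at most $g(m)$, where $m$ is the number of distinct solutions written so far. Then $\cS$ can be listed in polynomial space so that the $k$-th output is made within time $k\,g(k)\,n^{\cO(1)}$, and the listing stops within time $s\,g(s)\,n^{\cO(1)}$.
\end{lemma}

\begin{proof}
Let $R_i$ be the set of solutions written during the first $2^i$ steps, and let $R_{-1}:=\emptyset$. In phase $i=0,1,\ldots$ we go through $R_i$ in increasing order. One run of $2^i$ steps finds the next element, and a second run tells whether it belongs to $R_{i-1}$. If it does not, we output it. We stop after the first phase whose runs reach the end of the algorithm. The step counters have polynomially many bits.

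If the $k$-th output occurs in phase $i\geq1$, then $|R_{i-1}|<k$, and so $2^{i-1}\leq g(k)$. Up to that moment each phase has made $\cO(k)$ runs. Summing over the phases gives the first bound. For the second, the last phase $i$ satisfies $2^{i-1}\leq g(s)$.
\end{proof}

It remains to construct a link function with fast queries. We will give each solution a \emph{name} at each of several \emph{levels}. Names are themselves solutions, and their number drops by a factor $B$ from one level to the next. One operation at a level will cost $\cO(n^2B)$ operations at the previous level. Since this overhead is linear in $B$, choosing for $B$ a large power of $n$ brings the cost at the top level down to $s^{1+\eps}n^{\cO(1)}$.

\section{Computing Links}\label{sec:links}

In this section we fix a routing algorithm and an integer $B\geq2$. Out-neighbors are not used.

\begin{definition}[Level]\label{def:level}
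A \emph{level} is a triple $(\cN,\lambda,\tau)$, where $r\in\cN\subseteq\cS$, $\lambda:\cS\to\cN$ and $\tau:\cN\to\cN$, such that $\lambda(r)=\tau(r)=r$ and, for every $a\in\cN$, the element $\lambda(a)$ lies on the $\tau$-orbit of $a$. A \emph{call} is an evaluation of $\lambda$ or $\tau$.
\end{definition}

We think of $\lambda(X)$ as the name of $X$, and of $\tau$ as recording the connections already made between names. The first level is $(\cS,\mathrm{id},\mathrm{id})$. In the next two subsections we fix a level $(\cN,\lambda,\tau)$ and build the following one.

\subsection{Dealing with Short Cycles}\label{ssec:short}

A non-empty set $A\subseteq\cN\setminus\{r\}$ is \emph{closed} if $\tau(A)\subseteq A$. For a set $A\subseteq\cN\setminus\{r\}$ that is closed or a singleton, we define an element $\exit(A)\in\cN\setminus A$.

If $A=\{a\}$ is not closed, then $\exit(A):=\tau(a)$. If $A$ is closed, let $X_0,\ldots,X_p$ be the route of $\min A$. We have $\lambda(X_0)=r\notin A$, and $\lambda(X_p)\in A$ by Definition~\ref{def:level}. We perform a binary search that starts from $(i,i')=(0,p)$, probes the index $\lfloor (i+i')/2\rfloor$, and maintains $\lambda(X_i)\notin A$ and $\lambda(X_{i'})\in A$. It ends with an arc $(U,W)=(X_i,X_{i+1})$, and we set
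\begin{equation}\label{eq:arc}
\arc(A):=(U,W),\qquad \exit(A):=\lambda(U);\qquad\text{thus }\lambda(W)\in A.
\end{equation}
For a singleton, or a set known to be closed, computing the exit takes at most $n+1$ calls. An exit other than $r$ is the value returned by one of these calls.

Start from the partition of $\cN\setminus\{r\}$ into singletons. A \emph{merge} takes distinct parts $A_1,\ldots,A_p$, with $p\geq2$ and total size at most $B$, such that $\exit(A_i)\in A_{i+1}$ for all $i$ (indices modulo $p$), and replaces them by their union. The union is closed, since each $A_i$ is closed or is a singleton $\{a\}$ with $\tau(a)\in A_{i+1}$. Hence every part with at least two elements is closed, and all parts have exits.

\begin{lemma}\label{lem:unique}
All maximal sequences of merges end with the same partition.
\end{lemma}

\begin{proof}
Each part has a single exit, so two different merges available in the same partition involve disjoint sets of parts. Each of them is still available after the other, and both orders give the same partition. The statement follows, for every starting partition, by induction on the number of parts.
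\end{proof}

The \emph{cells} are the parts of this final partition and the set $\{r\}$, which by definition is not closed. We write $[a]$ for the cell of $a$, and define $f:\cN\to\cN$ by
\[
f(r):=r,\qquad f(a):=\exit([a])\quad\text{for }a\neq r.
\]
The map $f$ is constant on each cell, and $f(a)=\tau(a)$ whenever $[a]$ is not closed.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] For every $f$-cycle $C\neq\{r\}$ we have $\sum_{a\in C}|[a]|>B$.
\item[(b)] If $b$ lies on the $\tau$-orbit of $a\in\cN$, then $f(b)$ lies on the $f$-orbit of $a$. In particular $f(\lambda(a))$ lies on the $f$-orbit of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $f$ is injective on $C$, so the elements of $C$ lie in distinct cells. There are at least two of them, since $f(a)\notin[a]$. If their total size were at most $B$, these cells could be merged.

(b) Suppose that $[b]=[f^i(a)]$. If this cell is closed, then it contains $\tau(b)$. Otherwise $\tau(b)=f(b)=f^{i+1}(a)$. By induction, every $b$ on the $\tau$-orbit of $a$ satisfies $[b]=[f^i(a)]$ for some $i$, and then $f(b)=f^{i+1}(a)$.
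\end{proof}

We measure distances along an $f$-orbit by the sizes of the cells that are crossed:
\[
d(a,t):=\sum_{0\leq i<t}\big|[f^i(a)]\big|.
\]
The \emph{$w$-view} of $a$ is the list of the pairs $(f^t(a),d(a,t))$ with $d(a,t)\leq w$. The number of exits needed to compute a view is linear in $w+B$.

\begin{lemma}\label{lem:view}
Given $a\in\cN$ and an integer $w\geq1$, one can compute $[a]$, $f(a)$ and the $w$-view of $a$ by computing at most $2(w+B)$ exits, with additional time and space polynomial in $n+w+B$. Moreover, if $d(a,t)\leq w$ and $i<t$, then each element of $[f^i(a)]\setminus\{a,r\}$ is one of the computed exits.
\end{lemma}

\begin{proof}
Assume that $a\neq r$, the other case being trivial. We maintain disjoint sets $A_1,\ldots,A_p$ such that $a\in A_1$ and $\exit(A_i)\in A_{i+1}$ for $i<p$, and we store these exits. Initially the list is $\{a\}$. While the total size is less than $w+B$, we compute $b:=\exit(A_p)$ and proceed as follows.
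\begin{itemize}
\item If $b\neq r$ belongs to none of the sets, we append $\{b\}$.
\item If $b\in A_i$ and $|A_i|+\cdots+|A_p|\leq B$, we replace $A_i,\ldots,A_p$ by their union.
\item Otherwise we \emph{stop early}.
\end{itemize}
There are fewer than $w+B$ steps of the first kind. A step of the second kind shortens the list, since $b\notin A_p$. So at most $2(w+B)$ exits are computed.

Steps of the second kind are merges. By Lemma~\ref{lem:unique}, the cells are obtained by further merges from the final sets $A_1,\ldots,A_p$ and the remaining singletons. Suppose that a cell $C$ strictly contains $A_i$. The first further merge involving $A_i$ also involves the part containing $\exit(A_i)$, so $\exit(A_i)\in C$. If $i<p$, then $C$ strictly contains $A_{i+1}$. Repeating the argument, we get
\begin{equation}\label{eq:tail}
A_i\cup\cdots\cup A_p\cup\{\exit(A_p)\}\subseteq C.
\end{equation}
In particular, $A_i$ is a cell whenever $|A_i|+\cdots+|A_p|>B$.

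If we stopped early, then $\exit(A_p)$ is $r$ or belongs to a set $A_{i'}$ with $|A_{i'}|+\cdots+|A_p|>B$. In both cases it lies in a cell disjoint from $A_p$, so \eqref{eq:tail} is impossible. Then all the $A_i$ are cells, and we know the entire orbit of $a$.

Otherwise the total size is $w+B$. Let $q$ be the largest index with $|A_q|+\cdots+|A_p|>B$. We have $q<p$, and $A_1,\ldots,A_q$ are cells of total size at least $w$. For $i\leq q$ we know $[f^{i-1}(a)]=A_i$ and $f^i(a)=\exit(A_i)$. This gives the view, since $d(a,t)\leq w$ implies $t\leq q$.

The last statement holds because every element of the list except $a$ entered it as an exit.
\end{proof}

\subsection{Dealing with Long Paths}\label{ssec:long}

The map $f$ has no short cycle other than $\{r\}$, so we can thin out its orbits. Start with $M_0:=\cN$, and make one round for each of the $2n$ pairs $(i,\beta)\in\{1,\ldots,n\}\times\{0,1\}$, in a fixed order. In the $q$-th round, with pair $(i,\beta)$, we obtain $M_q$ from $M_{q-1}$ by deleting simultaneously all the elements $a$ whose $i$-th bit is $\beta$ and which have a \emph{witness}. A witness for $a$ is an element $f^t(a)\in M_{q-1}$, with $t\geq1$ and $d(a,t)\leq B$, whose $i$-th bit is not $\beta$. The elements of $M:=M_{2n}$ are \emph{marked}. The root has no witness, so it is marked.

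\begin{lemma}\label{lem:marks}
\begin{enumerate}
\item[(a)] Each $a\in\cN$ satisfies $f^t(a)\in M$ for some $t\geq0$ with $d(a,t)\leq 2nB$.
\item[(b)] If $a\in M\setminus\{r\}$, $t\geq1$ and $f^t(a)\in M$, then $d(a,t)>B$.
\item[(c)] Whether $a$ is marked can be decided from its $2nB$-view in time polynomial in $n+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A witness survives the round in which it is used. By induction on $q$, the orbit of $a$ meets $M_q$ within distance $qB$.

(b) If $f^t(a)=a$, this is Lemma~\ref{lem:cells}(a). Otherwise $a$ and $f^t(a)$ differ in some bit $i$. Let $\beta$ be the $i$-th bit of $a$. If $d(a,t)\leq B$, then $a$ would have been deleted in the round $(i,\beta)$.

(c) For $q=0,\ldots,2n$ in turn, decide membership in $M_q$ for all the positions of the view at distance at most $(2n-q)B$.
\end{proof}

Let $\nu(a)$ be the first marked element among $f(a),f^2(a),\ldots$. It depends only on $[a]$. The set $M$ itself can be large, because many orbits may flow together. We keep only the marked elements that come after another one, and define
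\[
\cN':=\nu(M),\qquad \lambda'(X):=\nu(\nu(\lambda(X))),\qquad \tau'(a):=\nu(a)\quad(a\in\cN').
\]
We will never have to test membership in $\cN'$. Let $c:=40n^2$.

\begin{lemma}\label{lem:next}
The triple $(\cN',\lambda',\tau')$ is a level. One can evaluate $\lambda'$ or $\tau'$ with at most $cB$ calls to $\lambda$ and $\tau$. The number of runs of the routing algorithm, and the additional time and space, are polynomial in $n+B$.
\end{lemma}

\begin{proof}
We have $\nu(r)=r$ and $\nu(\cN)\subseteq M$. So $r\in\cN'\subseteq M$, and both maps fix $r$ and take their values in $\cN'$. Let $a\in\cN'$. By Lemma~\ref{lem:cells}(b), $\lambda'(a)$ is a marked element of the $f$-orbit of $a$. These marked elements form the $\tau'$-orbit of $a$, so we have a level.

By Lemma~\ref{lem:marks}(a), $\nu(a)$ is at distance at most $(2n+1)B$ from $a$, for every $a\in\cN$. By Lemma~\ref{lem:marks}(c), both $\nu(a)$ and $\nu(\nu(a))$ can be read from the $8nB$-view of $a$. To evaluate $\tau'(a)$ we compute this view. To evaluate $\lambda'(X)$ we compute it for $a=\lambda(X)$. By Lemma~\ref{lem:view} this takes at most $1+18nB(n+1)\leq cB$ calls.
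\end{proof}

The next lemma shows that the levels shrink, and also that an evaluation meets the elements responsible for the shrinking.

\begin{lemma}\label{lem:shrink}
Each $v\in\cN'\setminus\{r\}$ has more than $B$ preimages under $\nu$, none of which is $r$. When an evaluation of $\lambda'$ or $\tau'$ returns $v$, at least $B$ of these preimages have been returned by its calls to $\lambda$ and $\tau$.
\end{lemma}

\begin{proof}
The root is not a preimage, since $\nu(r)=r$. Take any $u\in M$ with $\nu(u)=v$, and write $v=f^t(u)$ with $t\geq1$ minimum. All the elements of the cells $[f^i(u)]$, $0\leq i<t$, are mapped to $v$ by $\nu$. These cells are distinct. Indeed, $[f^i(u)]=[f^{i'}(u)]$ with $i<i'<t$ would give $f^{i+1}(u)=f^{i'+1}(u)$ and so $v=f^{t-(i'-i)}(u)$. Their total size is $d(u,t)$, which exceeds $B$ by Lemma~\ref{lem:marks}(b).

In an evaluation of $\tau'(a)$ take $u=a$, and in an evaluation of $\lambda'(X)$ take $u=\nu(\lambda(X))$. The part of the orbit from $u$ to $v$ lies in the computed view. By Lemma~\ref{lem:view}, all the elements of these cells but at most one were computed as exits. They differ from $r$, so they were returned by calls.
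\end{proof}

\subsection{Defining the Parent-Child Relation}\label{ssec:parent}

Let $(\cN_0,\lambda_0,\tau_0):=(\cS,\mathrm{id},\mathrm{id})$, and obtain level $j+1$ from level $j$ by the construction above. We write $f_j$ and $[a]_j$ for the objects attached to level $j$. By Lemma~\ref{lem:shrink} we have $|\cN_j|-1\leq(s-1)/B^j$, and therefore $\cN_n=\{r\}$.

Write $X\sim_jY$ if the $\tau_j$-orbits of $\lambda_j(X)$ and $\lambda_j(Y)$ end in the same cycle. We call it \emph{the cycle of the class} of $X$. The relation $\sim_0$ is equality, and $\sim_n$ has a single class. For $a\in\cN_j$, Definition~\ref{def:level} shows that the cycle of the class of $a$ is the one in which its own $\tau_j$-orbit ends. Hence
\begin{equation}\label{eq:same}
X\sim_j\lambda_j(X)\quad(X\in\cS),\qquad a\sim_j\tau_j(a)\quad(a\in\cN_j).
\end{equation}
Let $z_j(X)$ be the smallest element of the cycle in which the $f_j$-orbit of $\lambda_j(X)$ ends, and define
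\[
\rho_0(X):=X,\qquad \rho_{j+1}(X):=\rho_j(z_j(X)).
\]

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item[(a)] $X\sim_{j+1}Y$ if and only if $z_j(X)=z_j(Y)$.
\item[(b)] $X\sim_jY$ implies $X\sim_{j+1}Y$.
\item[(c)] Every $a$ on the $f_j$-orbit of $\lambda_j(X)$ satisfies $a\sim_{j+1}X$.
\item[(d)] The map $\rho_j$ is constant on each class of $\sim_j$, and $\rho_j(X)\sim_jX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\tau_{j+1}$-orbit of $\lambda_{j+1}(X)$ runs through the marked elements of the $f_j$-orbit of $\lambda_j(X)$, from some point on. So it ends in the set of marked elements of the $f_j$-cycle containing $z_j(X)$. These sets are non-empty, and disjoint for different $f_j$-cycles.

(b) Let $b$ lie on the $\tau_j$-orbits of both $\lambda_j(X)$ and $\lambda_j(Y)$. By Lemma~\ref{lem:cells}(b), $f_j(b)$ lies on both their $f_j$-orbits, so $z_j(X)=z_j(Y)$.

(c) By Lemma~\ref{lem:cells}(b), the $f_j$-orbits of $\lambda_j(a)$ and $a$ meet, so $z_j(a)=z_j(X)$.

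(d) This is clear for $j=0$. By (a), $\rho_{j+1}$ is constant on the classes of $\sim_{j+1}$. By induction and (c), we have $\rho_{j+1}(X)\sim_jz_j(X)\sim_{j+1}X$, and (b) concludes.
\end{proof}

Call $X$ a \emph{$j$-leader} if $\rho_j(X)=X$. By Lemma~\ref{lem:classes}(d), each class of $\sim_j$ has exactly one $j$-leader, and the $j$-leaders are the values of $\rho_j$. Thus every $(j+1)$-leader is a $j$-leader. Since $z_j(r)=r$, the root is a $j$-leader for all $j$, and it is the only $n$-leader. So each $X\neq r$ has a unique \emph{rank} $j<n$ such that $X$ is a $j$-leader and not a $(j+1)$-leader.

Let $X$ have rank $j$. The $f_j$-orbit of $\lambda_j(X)$ meets a closed cell. Otherwise it would coincide with the $\tau_j$-orbit, so that $z_j(X)\sim_jX$ by \eqref{eq:same}, and we would get $\rho_{j+1}(X)=\rho_j(X)=X$. Let $A(X)$ be the first closed cell on this orbit, and define
\[
\link(X):=\arc(A(X)),
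\]
where the arc is taken at level $j$. The $\tau_j$-orbit of $\lambda_j(X)$ agrees with its $f_j$-orbit until it enters $A(X)$, and then stays in $A(X)$. Consequently,
\begin{equation}\label{eq:cell}
A(X)\text{ is the cell that contains the cycle of the $\sim_j$-class of }X.
\end{equation}

\begin{lemma}\label{lem:acyclic}
The map $\link$ is a link function.
\end{lemma}

\begin{proof}
Say that $X$ \emph{leads to} $Y$ if $Y=P^t(X)$ for some $t\geq0$. We prove by induction on $j$ that every $X$ leads to $\rho_j(X)$. The case $j=0$ is trivial, and the case $j=n$ is the lemma.

Assume the statement for $j<n$. Let $Z:=\rho_{j+1}(X)$, let $a_0,a_1,\ldots$ be the $f_j$-orbit of $\lambda_j(X)$, and let $Y_t:=\rho_j(a_t)$. By \eqref{eq:same} we have $Y_0=\rho_j(X)$, so $X$ leads to $Y_0$. Also, $Y_t=Z$ when $a_t=z_j(X)$. It is then enough to show that $Y_t$ leads to $Y_{t+1}$ whenever $Y_t\neq Z$.

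If $[a_t]_j$ is not closed, then $a_{t+1}=\tau_j(a_t)\sim_ja_t$, and $Y_{t+1}=Y_t$. Suppose that $[a_t]_j$ is closed. By Lemma~\ref{lem:classes}, $Y_t$ is a $j$-leader and $Y_t\sim_{j+1}X$. Since $Y_t\neq Z$, its rank is $j$. The $\tau_j$-orbit of $a_t$ stays in $[a_t]_j$ and $Y_t\sim_ja_t$, so \eqref{eq:cell} gives $A(Y_t)=[a_t]_j$. By \eqref{eq:arc}, the parent $U$ of $Y_t$ satisfies $\lambda_j(U)=\exit([a_t]_j)=a_{t+1}$. By induction, $U$ leads to $\rho_j(U)=\rho_j(a_{t+1})=Y_{t+1}$.
\end{proof}

A solution can be recovered from the head of its link.

\begin{lemma}\label{lem:inverse}
If $X$ has rank $j$ and $\link(X)=(U,W)$, then $\lambda_i(W)\neq r$ for all $i\leq j$, and $X=\rho_j(a)$ for some $a\in[\lambda_j(W)]_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:arc} we have $\lambda_j(W)\in A(X)$. So $A(X)=[\lambda_j(W)]_j$ and $\lambda_j(W)\neq r$. The first statement follows, because $\lambda_i(W)=r$ implies $\lambda_{i+1}(W)=r$. By \eqref{eq:cell}, $A(X)$ contains an element $a\sim_jX$, and then $\rho_j(a)=X$.
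\end{proof}

\subsection{Answering Queries}\label{ssec:queries}

A \emph{$j$-chase} from $X$ computes $\lambda_j(X)$ and follows its $f_j$-orbit, evaluating $f_j$ by Lemma~\ref{lem:view} with $w=1$. It detects the cycle by Brent's method \cite{Bre80}, that is, by comparing the current element with the one saved at the last index that was a power of two. One more turn around the cycle gives $z_j(X)$. A chase stores a constant number of elements of the orbit. At every moment, the number of its evaluations of $f_j$ is at most a constant times the number of distinct elements of the orbit that it has met. The value $\rho_j(X)$ is obtained with one chase at each of the levels $j-1,\ldots,0$.

To compute $\link(X)$, we compute $\rho_1(X),\rho_2(X),\ldots$ until one of them differs from $X$. This gives the rank $j$. A last $j$-chase, stopped at the first closed cell, gives $A(X)$, and we compute its arc.

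To compute $\link^{-1}(U,W)$, we consider $j=0,1,\ldots$ as long as $\lambda_j(W)\neq r$. For each $a\in[\lambda_j(W)]_j$ we compute $X:=\rho_j(a)$, and we keep $X$ if $X\neq r$ and $\link(X)=(U,W)$. This is correct by Lemma~\ref{lem:inverse}, and there are at most $nB$ candidates.

Fix $\eps>0$ and let $B:=c^{\lceil1/\eps\rceil}$. Then $B$ is polynomial in $n$, and $c\leq B^{\eps}$. From now on the constants in the exponents of $n$ may depend on $\eps$. A \emph{$j$-call} is an evaluation of $\lambda_j$ or $\tau_j$, carried out recursively by Lemma~\ref{lem:next}. A solution is \emph{seen} when it is returned by a $0$-call. Let $h\geq1$ bound the running time of the routing algorithm.

\begin{proposition}\label{prop:query}
A query uses polynomial space. At every moment of a query, the elapsed time is at most $h\,(m+1)^{1+\eps}n^{\cO(1)}$, where $m$ is the number of distinct solutions seen since the query began.
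\end{proposition}

\begin{proof}
The recursion has depth at most $n$, and by Lemma~\ref{lem:next} each call in progress stores polynomially many bits. A run of the routing algorithm makes no call, so only one run is active at a time. This proves the space bound.

Let $T_j$ be the maximum time of a $j$-call. Lemma~\ref{lem:next} gives $T_{j+1}\leq cB\,T_j+h\,n^{\cO(1)}$, and so $T_j\leq(cB)^jh\,n^{\cO(1)}$.

Fix a moment of the query, and let $m_j$ be the number of distinct values other than $r$ returned so far by $j$-calls. Distinct elements have disjoint sets of preimages under $\nu$, so Lemma~\ref{lem:shrink} gives $m_j\geq B\,m_{j+1}$. Hence
\begin{equation}\label{eq:seen}
m_j\leq m/B^j.
\end{equation}

A query starts a $(j+1)$-call only after some $j$-call has returned a value other than $r$. For the loop that computes $\link^{-1}$, this is the stopping rule. For $\link(X)$, the computation of $\rho_{j+1}(X)$ uses only the levels up to $j$ and begins with $\lambda_j(X)$. If this value is $r$, then $\rho_{j+1}(X)=r\neq X$, and no higher level is used. By \eqref{eq:seen}, every level $j$ used so far therefore satisfies $B^j\leq B(m+1)$, and so $c^j\leq(B(m+1))^{\eps}$.

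The elements other than $r$ met by a $j$-chase have been returned by $j$-calls. By \eqref{eq:seen}, the chase has started $\cO(1+m/B^j)$ evaluations of $f_j$, each of which makes $\cO(nB)$ calls at level $j$. The time spent in this chase is thus at most
\[
\Big(1+\frac{m}{B^j}\Big)(cB)^jh\,n^{\cO(1)}=(B^j+m)\,c^jh\,n^{\cO(1)}\leq h\,(m+1)^{1+\eps}n^{\cO(1)}.
\]
A query consists of polynomially many chases and polynomially many computations of a name, a cell or an arc, and the latter obey the same bound.
\end{proof}

\section{Summary}\label{sec:summary}

The algorithm is made of the following parts.
\begin{itemize}
\item The routes alone define a sequence of levels. Each is obtained from the previous one by contracting short cycles and thinning out long paths (Sections~\ref{ssec:short} and~\ref{ssec:long}).
\item The levels define a link function (Section~\ref{ssec:parent}), which can be evaluated and inverted in polynomial space (Section~\ref{ssec:queries}).
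\item {\sf Traverse} uses the out-neighbors to search the resulting tree, and Lemma~\ref{lem:repeat} makes the search incremental.
\end{itemize}

\begin{theorem}\label{thm:main}
Consider an enumeration problem with a solution graph, and fix $\eps>0$.
\begin{enumerate}
\item[(i)] Suppose that out-neighbors and routes can be computed in polynomial time. Then $\cS$ can be listed in polynomial space and time $s^{2+\eps}n^{\cO(1)}$. It can also be listed in polynomial space and incremental polynomial time, with the first $k$ solutions output within time $k^{3+\eps}n^{\cO(1)}$.
\item[(ii)] Suppose that routes can be computed in polynomial time, and that the out-neighbors of a solution can be listed in incremental polynomial time and polynomial space. Then $\cS$ can be listed in incremental polynomial time and polynomial space.
\item[(iii)] Suppose that out-neighbors and routes can be written in polynomial space and time $(n+s)^{\cO(1)}$. Then $\cS$ can be listed in output-polynomial time and polynomial space.
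\end{enumerate}
\end{theorem}

\begin{proof}
Run {\sf Traverse} with the link function of Lemma~\ref{lem:acyclic}. By Propositions~\ref{prop:traverse} and~\ref{prop:query}, it uses polynomial space and makes at most $2s$ iterations, and each query takes time $h\,s^{1+\eps}n^{\cO(1)}$. This proves (iii) and the first statement of (i).

Now let {\sf Traverse} also write every solution that is seen in a query or listed as an out-neighbor. Consider a moment at which $m$ distinct solutions have been written. At most $2m$ iterations have been started. In cases (i) and (ii) the bound $h$ is polynomial, so each query has so far taken time at most $(m+1)^{1+\eps}n^{\cO(1)}$.

In case (i) an iteration makes polynomially many queries, so the elapsed time is at most $(m+1)^{2+\eps}n^{\cO(1)}$. In case (ii) each iteration has listed at most $m$ out-neighbors, in time polynomial in $n+m$, and has made at most $m+1$ queries. The elapsed time is then polynomial in $n+m$. Lemma~\ref{lem:repeat} concludes in both cases.
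\end{proof}

\section{Applications and Limits}\label{sec:app}

\subsection{Proximity Search}

Let the solutions be subsets of a ground set $\mathcal U$. Following \cite{CGMUV22}, the problem is \emph{proximity searchable} if one solution and the sets $\Gamma(Y)$ can be computed in polynomial time, and there is a \emph{proximity} $Y\mathbin{\tilde\cap}X\subseteq\mathcal U$ such that, for all solutions $Y\neq X$, some $Y'\in\Gamma(Y)$ satisfies $|Y'\mathbin{\tilde\cap}X|>|Y\mathbin{\tilde\cap}X|$.

\begin{corollary}\label{cor:prox}
Theorem~\ref{thm:main}(i) applies to every proximity searchable problem whose proximity can be computed in polynomial time.
\end{corollary}

\begin{proof}
Starting from the root, move to the smallest out-neighbor that increases the proximity to $X$. This reaches $X$ in at most $|\mathcal U|$ steps.
\end{proof}

In the \emph{canonical reconstruction} of \cite{CGMUV22}, $Y\mathbin{\tilde\cap}X$ is the longest prefix of a canonical ordering of $X$ that is contained in $Y$. It is then enough that this ordering be computable in polynomial time. It need not be prefix-closed.

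\subsection{Minimal Keys}

Let $\Sigma$ be a list of \emph{implications} $A\to b$ over a finite set $V$, with $A\subseteq V$ and $b\in V\setminus A$. They can be read as functional dependencies or as definite Horn clauses. The \emph{closure} of $K\subseteq V$ is obtained by adding $b$ whenever the current set contains $A$ for some $A\to b$ in $\Sigma$. A \emph{key} is a set whose closure is $V$. The moves and the paths in the next proof come from \cite{LO78,BBCKM22}.

\begin{theorem}\label{thm:keys}
The $s$ minimal keys of $(V,\Sigma)$ can be listed in polynomial space and time $s^{2+\eps}n^{\cO(1)}$, and also in polynomial space and incremental polynomial time.
\end{theorem}

\begin{proof}
For a key $K$, let $\mu(K)\subseteq K$ be the minimal key obtained by deleting elements greedily in a fixed order. The root is $\mu(V)$. The out-neighbors of a minimal key $K$ are the sets $\mu((K\setminus\{b\})\cup A)$, for $A\to b$ in $\Sigma$ with $b\in K$.

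Let $X$ be a minimal key. Computing its closure gives sets $X=C_0\subset\cdots\subset C_t=V$ and implications $A_i\to b_i$ with $A_i\subseteq C_{i-1}$ and $C_i=C_{i-1}\cup\{b_i\}$. Start from the root, which is contained in $C_t$, and consider $i=t,\ldots,1$. If the current key $K\subseteq C_i$ contains $b_i$, follow the arc given by $A_i\to b_i$. Otherwise stay at $K$. In both cases the current key is now contained in $C_{i-1}$. At the end it is contained in $X$, and so equals $X$. This is a polynomial time routing algorithm, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{corollary}
For every fixed $d$, the following objects can be listed in incremental polynomial time and polynomial space:
\begin{enumerate}
\item[(a)] the prime implicates of a definite Horn formula;
\item[(b)] the maximal $d$-degenerate induced subgraphs of a graph;
\item[(c)] the minimal target sets of a graph with thresholds $\theta(v)\leq d$, that is, the minimal sets that eventually activate all vertices when a vertex $v$ becomes active once $\theta(v)$ of its neighbors are.
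\end{enumerate}
\end{corollary}

\begin{proof}
(a) The prime implicates with positive literal $b$ correspond to the minimal subsets of $V\setminus\{b\}$ whose closure contains $b$. After adding $\{b\}\to v$ for all $v\neq b$, these are the minimal keys other than $\{b\}$. We treat each $b$ in turn.

(b) Let $N(v)$ be the neighborhood of $v$ in the graph $G$. Take the implications $N(v)\setminus D\to v$ for all $v$ and all $D\subseteq N(v)$ with $|D|\leq d$. Computing the closure of $K$ amounts to deleting vertices of degree at most $d$ from $G-K$, one after the other. So $K$ is a key if and only if $G-K$ is $d$-degenerate.

(c) As in \cite{BBCKM22}, take $A\to v$ for all $v$ and all $A\subseteq N(v)$ with $|A|=\theta(v)$.
\end{proof}

The earlier algorithms for these three problems \cite{BCH90,CGMUV22,BBCKM22} store the solutions they have found.

\subsection{Why Routes are Needed}

One might hope that the mere existence of short paths is enough. This would remove the exponential space from dynamic programming on path decompositions. No such algorithm is known, and evidence against one is given in \cite{ACLPT14,PW18}.

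\begin{proposition}
Suppose that $\cS$ can be listed in output-polynomial time and polynomial space whenever out-neighbors can be computed in polynomial time and every solution is within distance $n$ of the root. Then $3$-colorability of a graph given with a path decomposition of width $w$ can be decided in time $2^{\cO(w)}n^{\cO(1)}$ and polynomial space.
\end{proposition}

\begin{proof}
We may assume that the bags $V_0,\ldots,V_t$ satisfy $V_0=V_t=\emptyset$, and that consecutive bags differ in one vertex. The solutions are the pairs $(i,\varphi)$ where $\varphi$ is a $3$-coloring of $V_i$ that extends to a proper $3$-coloring of the subgraph induced by $V_0\cup\cdots\cup V_i$. The root is $(0,\emptyset)$.

Join $(i,\varphi)$ to $(i+1,\varphi')$ if $\varphi'$ is proper on $V_{i+1}$ and agrees with $\varphi$ on $V_i\cap V_{i+1}$. The second pair is a solution, because all the earlier neighbors of a new vertex lie in $V_i$. Out-degrees are at most $3$, every solution is within distance $t$ of the root, and $s\leq(t+1)3^{w+1}$. The graph is $3$-colorable if and only if $(t,\emptyset)$ is listed.
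\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the supergraph method can be run in polynomial space and incremental polynomial time as soon as the proof of reachability is constructive. The parent-child relation no longer has to be designed for each problem, since it can be derived from arbitrary routes.

Two questions remain. First, our total time is nearly quadratic in the number of solutions. We do not know whether polynomial delay and polynomial space can be obtained together under the hypotheses of Theorem~\ref{thm:main}(i), even for minimal keys. Second, some incremental algorithms build a new solution from several earlier ones, such as the algorithm for minimal transversals of hypergraphs of bounded VC-dimension \cite{Mary24}. They do not traverse a solution graph, and it would be interesting to know whether they too can be run in polynomial space.

\begin{thebibliography}{99}

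\bibitem{ACLPT14} E.~Allender, S.~Chen, T.~Lou, P.~A. Papakonstantinou, and B.~Tang. Width-parametrized SAT: time-space tradeoffs. \emph{Theory Comput.}, 10, 2014.

\bibitem{AF96} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Appl. Math.}, 65, 1996.

\bibitem{AGLP89} B.~Awerbuch, A.~V. Goldberg, M.~Luby, and S.~A. Plotkin. Network decomposition and locality in distributed computation. In \emph{FOCS}, 1989.

\bibitem{BR97} G.~Barnes and W.~L. Ruzzo. Undirected $s$-$t$ connectivity in polynomial time and sublinear space. \emph{Comput. Complexity}, 6, 1997.

\bibitem{BBCKM22} K.~B\'erczi, E.~Boros, O.~\v{C}epek, P.~Ku\v{c}era, and K.~Makino. Unique key Horn functions. \emph{Theoret. Comput. Sci.}, 922, 2022. arXiv:2002.06964.

\bibitem{BDHPR20} M.~Bonamy, O.~Defrain, M.~Heinrich, M.~Pilipczuk, and J.-F. Raymond. Enumerating minimal dominating sets in $K_t$-free graphs and variants. \emph{ACM Trans. Algorithms}, 16, 2020.

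\bibitem{BCH90} E.~Boros, Y.~Crama, and P.~L. Hammer. Polynomial-time inference of all valid implications for Horn and related formulae. \emph{Ann. Math. Artif. Intell.}, 1, 1990.

\bibitem{Bre80} R.~P. Brent. An improved Monte Carlo factorization algorithm. \emph{BIT}, 20, 1980.

\bibitem{BLM22} C.~Brosse, V.~Limouzy, and A.~Mary. Polynomial delay algorithm for minimal chordal completions. In \emph{ICALP}, 2022. arXiv:2107.05972.

\bibitem{CKS08} S.~Cohen, B.~Kimelfeld, and Y.~Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. \emph{J. Comput. System Sci.}, 74, 2008.

\bibitem{CV86} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Inform. and Control}, 70, 1986.

\bibitem{CGMUV22} A.~Conte, R.~Grossi, A.~Marino, T.~Uno, and L.~Versari. Proximity search for maximal subgraph enumeration. \emph{SIAM J. Comput.}, 51, 2022. arXiv:1912.13446.

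\bibitem{CGMV19} A.~Conte, R.~Grossi, A.~Marino, and L.~Versari. Listing maximal subgraphs satisfying strongly accessible properties. \emph{SIAM J. Discrete Math.}, 33, 2019. arXiv:1803.03659.

\bibitem{CU19} A.~Conte and T.~Uno. New polynomial delay bounds for maximal subgraph enumeration by proximity search. In \emph{STOC}, 2019.

\bibitem{Edm67} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards}, 71B, 1967.

\bibitem{EN25} K.~Ennaoui and L.~Nourine. Polynomial delay hybrid algorithms to enumerate candidate keys for a relation. \emph{Discrete Appl. Math.}, 2025.

\bibitem{GGST86} H.~N. Gabow, Z.~Galil, T.~Spencer, and R.~E. Tarjan. Efficient algorithms for finding minimum spanning trees in undirected and directed graphs. \emph{Combinatorica}, 6, 1986.

\bibitem{GHKV15} P.~A. Golovach, P.~Heggernes, D.~Kratsch, and Y.~Villanger. An incremental polynomial time algorithm to enumerate all minimal edge dominating sets. \emph{Algorithmica}, 72, 2015.

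\bibitem{KLMN14} M.~M. Kant\'e, V.~Limouzy, A.~Mary, and L.~Nourine. On the enumeration of minimal dominating sets and related notions. \emph{SIAM J. Discrete Math.}, 28, 2014.

\bibitem{KLMNU15} M.~M. Kant\'e, V.~Limouzy, A.~Mary, L.~Nourine, and T.~Uno. Polynomial delay algorithm for listing minimal edge dominating sets in graphs. In \emph{WADS}, 2015. arXiv:1404.3501.

\bibitem{KKW26} Y.~Kobayashi, K.~Kurita, and K.~Wasa. An ETH-based quasipolynomial lower bound for Dualization. arXiv:2610.11473, 2026.

\bibitem{LLR80} E.~L. Lawler, J.~K. Lenstra, and A.~H.~G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. \emph{SIAM J. Comput.}, 9, 1980.

\bibitem{LO78} C.~L. Lucchesi and S.~L. Osborn. Candidate keys for relations. \emph{J. Comput. System Sci.}, 17, 1978.

\bibitem{Mary24} A.~Mary. Enumeration of minimal transversals of hypergraphs of bounded VC-dimension. arXiv:2407.00694, 2024.

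\bibitem{Mary26} A.~Mary. Lower bounds for minimal-transversal enumeration of bounded-dimension hypergraphs and the maximum minimal hitting set problem. arXiv:2610.28012, 2026.

\bibitem{NSW92} N.~Nisan, E.~Szemer\'edi, and A.~Wigderson. Undirected connectivity in $O(\log^{1.5}n)$ space. In \emph{FOCS}, 1992.

\bibitem{PW18} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory}, 9, 2018.

\bibitem{SS02} B.~Schwikowski and E.~Speckenmeyer. On enumerating all minimal solutions of feedback problems. \emph{Discrete Appl. Math.}, 117, 2002.

\end{thebibliography}

\end{document}
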